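\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\terms}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\title{Sparsity Is Multiplicative for Low-Degree Polynomials\\ in Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
How many terms can a factor of a polynomial with $s$ terms have? This problem goes back to von zur Gathen and Kaltofen (1985), and it determines the output size of sparse polynomial factoring. In characteristic $p$, a polynomial of total degree $p$ can already have a factor with $\Omega_p(s^{p-1})$ terms.

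In characteristic zero the answer was not known even for constant total degree $D$. The available upper bounds do not distinguish between fields, so their exponents grow with $D$. The known examples of dense factors, including the recent one of Bhargava, Hu and Shaaban, all need a growing total degree.

We settle the constant-degree case: the right exponent is $1$. More strongly, if $f=gh$ has total degree $D$ and $s$ terms, then the number of terms of $g$ \emph{times} the number of terms of $h$ is at most $2^{O(D^2)}\cdot s$. The proof converts the number of terms into the optimum of a random linear function, and uses Bombieri's norm inequality to show that a nearly optimal term survives all cancellations. The same approach gives a linear bound for polynomials with a symmetric Newton polytope, constant individual degree and polynomially many terms. It also gives a deterministic factoring algorithm that is fixed-parameter tractable in the total degree.
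\end{abstract}

\section{Introduction}\label{sec:intro}
The \emph{sparsity} $\terms f$ of a polynomial $f\in\F[x_1,\dots,x_n]$ is its number of nonzero terms. Multiplying out shows that $\terms{gh}\le\terms g\cdot\terms h$. The \emph{factor sparsity problem}, raised by von zur Gathen and Kaltofen~\cite{GK85}, concerns the opposite direction: how much can cancel in a product, and hence how dense can a factor of a sparse polynomial be? Sparsity bounds limit the output size of factoring algorithms, and they are also the main tool for making these algorithms deterministic~\cite{BSV20}.

Two classical examples show that a lot can cancel. The first works over every field~\cite{GK85}:
\begin{equation}\label{eq:geometric}
 \prod_{i=1}^n (x_i^d-1)\;=\;\prod_{i=1}^n(x_i-1)\cdot\prod_{i=1}^n(1+x_i+\dots+x_i^{d-1}).
\end{equation}
The left side has $2^n$ terms and the last factor has $d^n$. The second needs characteristic $p$~\cite{Vol15,BSV20}:
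\begin{equation}\label{eq:frobenius}
 x_1^p+\dots+x_n^p\;=\;(x_1+\dots+x_n)\cdot(x_1+\dots+x_n)^{p-1}.
\end{equation}
Here the left side has $n$ terms and the last factor has $\binom{n+p-2}{p-1}$.

The two examples behave differently. In~\eqref{eq:geometric} the gap grows only because the total degree grows. In~\eqref{eq:frobenius} the degree stays fixed, and adding variables produces a polynomial gap. This leads to the question studied in this paper:
\begin{quote}
 \centering
 \emph{In characteristic zero, can a polynomial of constant total degree with $s$ terms\\ have a factor with $s^{1+\Omega(1)}$ terms?}
\end{quote}

\subsection{State of the Art}
Write $s=\terms f$, and let $D$ and $d$ be the total degree and the largest individual degree of $f$. At most $sD$ variables occur in $f$, so every factor has at most $\binom{sD+D}{D}=O(s)^D$ terms. Bhargava, Saraf and Volkovich~\cite{BSV20} proved the bound $s^{O(d^2\log n)}$ by counting lattice points in the Newton polytope. It is conjectured that the exponent can be bounded in terms of $d$ alone~\cite{Vol17,BSV20}. For symmetric Newton polytopes, Bisht and Saxena~\cite{BS22} obtained $s^{O(d^2\log d)}$, which Bhargava, Hu and Shaaban~\cite{BHS26} improved to $(d+1)s^{O(d)}$. Huang, Cao, Qiu and Gao~\cite{HCQG26} studied bounded total degree and proved the bound $s^{O(Dd)}$ for exact roots. In all of these results the exponent grows with the degree. By~\eqref{eq:frobenius}, this is unavoidable for a bound that holds over all fields.

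As for lower bounds in characteristic zero, \eqref{eq:geometric} was the best example until very recently. Bhargava, Hu and Shaaban~\cite{BHS26} constructed polynomials of degree $\Theta(m^3)$ with $2^{\Theta(m^2\log m)}$ terms that have a factor with $2^{\Theta(m^3)}$ terms. Thus the exponent can be polynomially large in the degree even without the Frobenius map. In their construction, as in~\eqref{eq:geometric}, the total degree grows together with $s$.

For a fixed total degree $D$, these results leave the exponent in characteristic zero anywhere between $1$ and roughly $D$.

\subsection{Our Contribution}
We answer the question in the negative. Up to a factor that depends only on the degree, the trivial inequality $\terms{gh}\le\terms g\cdot\terms h$ is always an equality.

\begin{theorem}\label{thm:main}
Let $g,h$ be nonzero polynomials over a field of characteristic zero, in any number of variables, and let $D$ be the total degree of $gh$. Then
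\[
 \terms g\cdot\terms h\;\le\;2^{O(D^2)}\cdot\terms{gh}.
\]
\end{theorem}

\begin{corollary}\label{cor:many}
In characteristic zero, if $f=g_1\cdots g_r\ne0$ has total degree $D$ and $s$ terms, then $\terms{g_1}\cdots\terms{g_r}\le2^{O(D^2)}\cdot s$. In particular, every factor of $f$ has at most $2^{O(D^2)}\cdot s$ terms, and if $f=g^r$ then $\terms g\le2^{O(D^2/r)}\cdot s^{1/r}$.
\end{corollary}

The dependence on $s$ is optimal in each of these bounds. The corollary also applies to growing degrees: factors have $s^{1+o(1)}$ terms when $D=o(\sqrt{\log s})$, and polynomially many terms when $D=O(\sqrt{\log s})$.

The proof has three ingredients. The first is a random weighting of the variables under which the heaviest monomial has weight close to the logarithm of the number of monomials. It rests on the chain rule computation that underlies Shearer's inequality~\cite{CGFS86}. The second is linear programming duality, which adjusts the weights so that many nearly disjoint monomials tie for the maximum. The third is a nonvanishing lemma for subset convolution, which needs characteristic zero. A qualitative form of this lemma is due to Pouzet~\cite{Pou08}, who proved it with Ramsey's theorem to settle a conjecture of Cameron on permutation groups. We give a different proof, based on Bombieri's inequality~\cite{BBEM90}, that has a single-exponential threshold.

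Two limitations should be stated. Theorem~\ref{thm:main} does not resolve the conjecture for bounded \emph{individual} degree, where $D$ can be as large as $dn$. Also, we do not determine the optimal dependence on $D$. Example~\eqref{eq:geometric} with $d=4$ shows that a factor $2^{\Omega(D)}$ is necessary. Our loss comes from the threshold in Lemma~\ref{lem:nonvanishing}, and a polynomial threshold there would improve $2^{O(D^2)}$ to $2^{O(D\log D)}$.

\subsection{Extensions}

\paragraph{Extension 1: Symmetric Newton Polytopes}
Our proof does not need a bound on the total degree. It only needs that each monomial of $g$ and $h$ involves few variables, and it allows negative exponents (Theorem~\ref{thm:width}). This lets us treat polynomials whose Newton polytope is invariant under permuting the variables. For these, the bound $(d+1)s^{O(d)}$ of~\cite{BHS26} is optimal over general fields, by~\eqref{eq:frobenius}. In characteristic zero it becomes linear when the number of terms is polynomial.

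\begin{theorem}[Symmetric Newton Polytopes]\label{thm:symmetric}
Let $c,d\ge1$ be constants. Let $f=gh\ne0$ be an $n$-variate polynomial over a field of characteristic zero with individual degree at most $d$, a symmetric Newton polytope, and $s\le n^c$ terms. Then $\terms g\cdot\terms h=O(s)$.
\end{theorem}

\paragraph{Extension 2: Deterministic Factoring}
There is a line of work on deterministic algorithms for factors and roots of sparse polynomials~\cite{BSV20,CS26,BKRS26,HCQG26}. To our knowledge, in all of these algorithms the exponent of the running time grows with the degree. Combined with standard interpolation techniques, Theorem~\ref{thm:main} removes the degree from the exponent.

\begin{theorem}[Deterministic Factoring]\label{thm:factoring}
Given a nonzero polynomial $f\in\Q[x_1,\dots,x_n]$ of total degree $D$ with $s$ terms and $b$-bit coefficients, its irreducible factorization over $\Q$ can be computed deterministically in time $2^{O(D^2)}\cdot(nsb)^{O(1)}$.
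\end{theorem}

\subsection{Outline}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:overview} explains the ideas of the proof. Section~\ref{sec:width} proves the sparsity bounds, including Theorem~\ref{thm:symmetric}, and Section~\ref{sec:factoring} gives the factoring algorithm.

\section{Preliminaries}\label{sec:prelims}
All fields have characteristic zero from now on. We write $[n]=\{1,\dots,n\}$. For $\omega\in\R^n$ and $S\subseteq[n]$ we write $\omega(S)=\sum_{i\in S}\omega_i$. A set family is \emph{down-closed} if it contains all subsets of its members. A list of pairwise disjoint sets may contain the empty set more than once.

\paragraph{Width and Variable Sets}
For a nonzero Laurent polynomial $f$, let $\cV(f)$ be the family of all $S\subseteq[n]$ such that some monomial of $f$ has a nonzero exponent in every variable of $S$. This family is nonempty and down-closed. The \emph{width} of $f$ is the largest size of a set in $\cV(f)$. If $f$ has width at most $k$, then
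\begin{equation}\label{eq:V-upper}
 |\cV(f)|\le2^k\terms f.
\end{equation}
Conversely, we can count the monomials whose set of variables is exactly $S$. There are $\binom{D}{|S|}$ with positive exponents and degree at most $D$, and $(2d)^{|S|}$ with exponents in $[-d,d]$. Hence
\begin{equation}\label{eq:V-lower}
 \terms f\le
 \begin{cases}
  2^D\,|\cV(f)|&\text{if $f$ is a polynomial of total degree at most $D$,}\\
  (2d)^k\,|\cV(f)|&\text{if $f$ has width at most $k$ and exponents in $[-d,d]$, $d\ge1$.}
 \end{cases}
\end{equation}

\paragraph{Subset Convolution}
For $G,H\colon2^{[n]}\to\C$, the \emph{subset convolution} is
\[
 (G*H)(U)=\sum_{S\subseteq U}G(S)\,H(U\setminus S).
\]
We write $\supp G$ for the family of sets on which $G$ is nonzero. The next lemma translates products of polynomials into subset convolutions.

\begin{lemma}\label{lem:translate}
For nonzero Laurent polynomials $g,h$ there are functions $G,H\colon2^{[n]}\to\C$ with $\supp G=\cV(g)$, $\supp H=\cV(h)$ and $\supp(G*H)=\cV(gh)$.
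\end{lemma}
\begin{proof}
Let $\theta_S=\prod_{i\in S}x_i\frac{\partial}{\partial x_i}$. This operator multiplies the monomial $x^a$ by $\prod_{i\in S}a_i$. So in characteristic zero, $\theta_Sf\ne0$ exactly when $S\in\cV(f)$. Put $G(S)=\theta_Sg$ and $H(S)=\theta_Sh$. The product rule gives $\theta_U(gh)=\sum_{S\subseteq U}G(S)H(U\setminus S)$. The finitely many values of $G$ and $H$ generate a finitely generated extension of $\Q$, and any such field embeds into $\C$.
\end{proof}

\paragraph{Bombieri's Inequality}
For a complex polynomial $P=\sum_\alpha P_\alpha y^\alpha$, let $[P]^2=\sum_\alpha\alpha!\,|P_\alpha|^2$, where $\alpha!=\prod_i\alpha_i!$. In this normalization Bombieri's inequality reads as follows.

\begin{lemma}[Bombieri's Inequality~\cite{BBEM90}]\label{lem:bombieri}
All homogeneous complex polynomials $P,Q$ satisfy $[PQ]\ge[P]\cdot[Q]$.
\end{lemma}

\section{Overview of the Proof}\label{sec:overview}
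This section is informal, and all proofs are in Section~\ref{sec:width}. By~\eqref{eq:V-upper} and~\eqref{eq:V-lower} it suffices to compare the sizes of the families $\cA=\cV(g)$, $\cB=\cV(h)$ and $\cC=\cV(gh)$.

The usual way to find a term of $gh$ is to assign weights to the variables and multiply the heaviest term of $g$ with the heaviest term of $h$. This finds the vertices of the Newton polytope. It cannot prove Theorem~\ref{thm:main}, because the vertices may be pure powers such as $x_i^D$, and there are few of those. We need many terms of $gh$ that involve many \emph{different} variables. For this reason we weigh sets of variables and ignore exponents, which is what Lemma~\ref{lem:translate} allows.

\paragraph{Counting by Weights}
We construct weights $\omega$ such that $\cA$ contains a set of weight about $\ln|\cA|$, the family $\cB$ contains a set of weight about $\ln|\cB|$, and no set in $\cC$ is much heavier than $\ln|\cC|$. To do so, we sample members of $\cA$ and $\cB$, reveal their elements one at a time, and give each element the logarithm of the inverse of its conditional probability. The weights along a sample add up to the logarithm of the size of the family, while any set fixed in advance is unlikely to be heavy.

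It is then enough to exhibit a \emph{single} set in $\cC$ of weight about $\ln|\cA|+\ln|\cB|$.

\paragraph{Nonvanishing}
The natural candidate is a disjoint union of a heaviest set in $\cA$ and a heaviest set in $\cB$. But these sets may always intersect, and even disjoint unions may cancel. For instance, let $G$ and $H$ be the indicator functions of the sets of size $1$ and $p-1$. Then $G*H$ equals $p$ on every set of size $p$, so it vanishes in characteristic $p$. This is the mechanism behind~\eqref{eq:frobenius}.

Over $\C$ such a cancellation is impossible once the sets in $\supp H$ are well spread. Bombieri's inequality says that the ordinary product of the two generating polynomials has a large norm. After a suitable rescaling of the variables, the intersecting pairs account for only a small part of this norm. Hence some disjoint union survives.

\paragraph{Creating Ties}
The last step must be applied to the sets of exactly maximum weight, since lighter sets could otherwise interfere. For random weights there may be only one such set. However, our samples give many disjoint sets of \emph{nearly} maximum weight. By duality, the weights can then be lowered slightly so that a well-spread family attains the maximum exactly.

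\section{Polynomials of Small Width}\label{sec:width}
In this section we prove the following general statement and derive the other sparsity bounds from it.

\begin{theorem}[Small Width]\label{thm:width}
Let $k\ge1$, and let $g,h$ be nonzero Laurent polynomials of width at most $k$. Then $|\cV(g)|\cdot|\cV(h)|\le2^{O(k^2)}\cdot|\cV(gh)|$.
\end{theorem}

\subsection{Nonvanishing of Subset Convolution}
Call a set family \emph{$\delta$-spread} if there is a probability distribution on it under which each element of $[n]$ lies in the random set with probability at most $\delta$. The rescaling step in the next proof is the standard convexity argument behind matrix scaling and the capacity of polynomials; see for instance~\cite{Gur08}.

\begin{lemma}[Nonvanishing]\label{lem:nonvanishing}
Let $k\ge1$, and let $G,H\colon2^{[n]}\to\C$ be nonzero functions supported on sets of size at most $k$. If $\supp H$ is $\delta$-spread for some $\delta<1/(k4^k)$, then $G*H$ is not identically zero.
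\end{lemma}
\begin{proof}
We first rescale. Let $\nu\in[0,\delta]^n$ be the vector of element probabilities of the distribution on $\supp H$. For $T\in\supp H$ put $c_T=(k-|T|)!\,|H(T)|^2>0$, and for $w\in\R^n$ define
\[
 \phi(w)=\ln\Big(\sum_{T\in\supp H}c_T\,e^{w(T)}\Big)-\langle w,\nu\rangle.
\]
The number $\langle w,\nu\rangle$ is an average of the values $w(T)$, so $\phi(w)\ge\min_T\ln c_T$. A smooth function that is bounded below has points of arbitrarily small gradient: take a minimizer of $\phi(w)+\epsilon\sqrt{1+\langle w,w\rangle}$. Moreover $\partial\phi/\partial w_i=\Pr(i\in T)-\nu_i$, where $T$ is drawn with probability proportional to $c_Te^{w(T)}$. We can therefore choose $w$ such that, for this distribution,
\begin{equation}\label{eq:marginals}
 \Pr(i\in T)<\frac1{k4^k}\qquad\text{for all }i\in[n].
\end{equation}
Multiply $G(S)$ by $e^{w(S)/2}$ and $H(T)$ by $e^{w(T)/2}$ for all $S,T$. This multiplies $(G*H)(U)$ by $e^{w(U)/2}$, so it does not affect the claim. Now form the homogeneous polynomials
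\[
 P=\sum_SG(S)\,y_0^{k-|S|}\prod_{i\in S}y_i,\qquad
 Q=\sum_TH(T)\,y_0^{k-|T|}\prod_{i\in T}y_i,
\]
and multiply $G$ and $H$ by constants so that $[P]=[Q]=1$. Draw exponent vectors $\alpha$ and $\beta$ independently, with probabilities $\alpha!\,|P_\alpha|^2$ and $\beta!\,|Q_\beta|^2$. Let $S,T\subseteq[n]$ be the corresponding sets. Then $T$ has the distribution in~\eqref{eq:marginals}. Since $|S|\le k$, we get $\Pr(S\cap T\ne\emptyset)<4^{-k}$.

For each exponent vector $\gamma$ of degree $2k$, the Cauchy--Schwarz inequality gives
\[
 \gamma!\,|(PQ)_\gamma|^2
 \le\Big(\sum_{\alpha+\beta=\gamma}\frac{\gamma!}{\alpha!\,\beta!}\Big)
    \Big(\sum_{\alpha+\beta=\gamma}\alpha!\,|P_\alpha|^2\,\beta!\,|Q_\beta|^2\Big)
 \le4^k\Pr(\alpha+\beta=\gamma).
\]
The coefficient of $y_0^{2k-|U|}\prod_{i\in U}y_i$ in $PQ$ is $(G*H)(U)$. Suppose that $G*H=0$. Then every monomial $y^\gamma$ of $PQ$ has $\gamma_i=2$ for some $i\in[n]$, and for such $\gamma$ the event $\alpha+\beta=\gamma$ implies $S\cap T\ne\emptyset$. Summing over these $\gamma$ yields
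\[
 [PQ]^2\le4^k\Pr(S\cap T\ne\emptyset)<1,
\]
which contradicts Lemma~\ref{lem:bombieri}.
\end{proof}

\subsection{Counting by Weights}
The next two lemmas are purely combinatorial. The first starts by removing frequent elements, as in the proof of the sunflower lemma~\cite{ER60}.

\begin{lemma}[Weights]\label{lem:weights}
Let $k,N\ge1$ be integers and let $\eta=2k\ln(6kN)$. Let $\cA,\cB\subseteq2^{[n]}$ be nonempty down-closed families of sets of size at most $k$, and let $\cC\subseteq2^{[n]}$ be a nonempty family of sets of size at most $2k$. Then there is $\omega\in\R_{\ge0}^n$ such that:
\begin{enumerate}[label=(\roman*)]
 \item there are pairwise disjoint sets $A_1,\dots,A_N\in\cA$ with $\omega(A_\ell)\ge\ln|\cA|-\eta$ for all $\ell$;
 \item there are pairwise disjoint sets $B_1,\dots,B_N\in\cB$ with $\omega(B_\ell)\ge\ln|\cB|-\eta$ for all $\ell$;
 \item $\omega(T)\le\ln|\cB|+\eta$ for all $T\in\cB$, and $\omega(U)\le\ln|\cC|+\eta$ for all $U\in\cC$.
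\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho=1/(4kN^2)$. Start with the members of $\cA$ of the most common size. As long as some element $i$ lies in more than a $\rho$ fraction of the current family, keep only the sets containing $i$ and delete $i$ from them. There are at most $k$ such steps, and the family stays inside $\cA$ because $\cA$ is down-closed. We end with a family $\cA'\subseteq\cA$ of sets of a common size $r\le k$, in which each element lies in at most a $\rho$ fraction of the sets. Its size satisfies
\[
 |\cA'|\ge\frac{\rho^k}{k+1}\,|\cA|\ge(8kN^2)^{-k}\,|\cA|\ge e^{-\eta}|\cA|.
\]

Consider $A=\{i_1<\dots<i_r\}\in\cA'$. For $0\le j\le r$, let $m_j$ be the number of sets in $\cA'$ whose $j$ smallest elements are $i_1,\dots,i_j$. Define $X_A(i_j)=m_{j-1}/m_j$, and $X_A(i)=0$ for $i\notin A$. Since $m_0=|\cA'|$ and $m_r=1$,
\begin{equation}\label{eq:telescope}
 \prod_{i\in A}X_A(i)=|\cA'|.
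\end{equation}
We claim that for every fixed $R\subseteq[n]$ and a uniformly random $A\in\cA'$,
\begin{equation}\label{eq:moment}
 \Ex\prod_{i\in R}X_A(i)\le k^{|R|}.
\end{equation}
The product vanishes unless $R\subseteq A$. There are at most $k^{|R|}$ ways to prescribe distinct positions in $A$ for the elements of $R$; fix one of them. Let $Z_j=1$ if position $j$ is not prescribed. If it is prescribed to hold $i$, let $Z_j=m_{j-1}/m_j$ when $i_j=i$, and $Z_j=0$ otherwise. Given $i_1,\dots,i_{j-1}$, the ratio $m_{j-1}/m_j$ is the inverse of the conditional probability of the value taken by $i_j$. Hence $\Ex[Z_j\mid i_1,\dots,i_{j-1}]\le1$, and so $\Ex[Z_1\cdots Z_r]\le1$. Summing over the prescriptions proves~\eqref{eq:moment}.

In the same way, construct $\cB'\subseteq\cB$ and functions $Y_B$ for $B\in\cB'$. Sample $A_1,\dots,A_N\in\cA'$ and $B_1,\dots,B_N\in\cB'$ uniformly and independently, and set
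\[
 \omega_i=\ln\Big(1+\sum_{\ell=1}^NX_{A_\ell}(i)+\sum_{\ell=1}^NY_{B_\ell}(i)\Big).
\]
By~\eqref{eq:telescope}, the weight bounds in (i) and (ii) always hold. Two samples from the same family intersect with probability at most $k\rho$. So the disjointness in (i) or (ii) fails with probability at most $N^2k\rho=1/4$.

For (iii), fix a set $U$ of size at most $2k$ and expand the product $e^{\omega(U)}$. Each term of the expansion assigns every element of $U$ either to the summand $1$ or to one of the $2N$ samples. By independence and~\eqref{eq:moment}, a term that assigns $t$ elements to samples has expectation at most $k^t$. Therefore
\[
 \Ex\,e^{\omega(U)}\le(1+2kN)^{2k}\le(3kN)^{2k}\le e^\eta/4.
\]
By Markov's inequality, $\sum_{U\in\cC}e^{\omega(U)}$ exceeds $e^\eta|\cC|$ with probability at most $1/4$, and the same holds for $\cB$. With probability at least $1/4$, all the required properties hold together.
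\end{proof}

\begin{lemma}[Ties]\label{lem:ties}
For $\omega$ as in Lemma~\ref{lem:weights}, there is $\lambda\in\R_{\ge0}^n$ with $\lambda([n])\le2\eta N$ such that the sets $T\in\cB$ maximizing $\omega(T)-\lambda(T)$ form a $(2/N)$-spread family.
\end{lemma}
\begin{proof}
Consider the linear program that maximizes $\Ex\,\omega(T)$ over all distributions on $\cB$ with $\Pr(i\in T)\le2/N$ for every $i$. It is feasible, because we can take $T=B_\ell$ for a uniformly random $\ell\in[N]$. Its dual minimizes $m+\frac2N\lambda([n])$ over $m\in\R$ and $\lambda\in\R_{\ge0}^n$, subject to $\omega(T)-\lambda(T)\le m$ for all $T\in\cB$.

Take optimal solutions of both programs. By complementary slackness, the optimal distribution is supported on sets with $\omega(T)-\lambda(T)=m$. These sets are maximizers, so the maximizers form a $(2/N)$-spread family. Strong duality and (iii) give
\[
 m+\tfrac2N\lambda([n])\le\ln|\cB|+\eta.
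\]
Averaging the dual constraints of the disjoint sets $B_1,\dots,B_N$ and using (ii) gives
\[
 m\ge\ln|\cB|-\eta-\tfrac1N\lambda([n]).
\]
Together these imply $\lambda([n])\le2\eta N$.
\end{proof}

\subsection{The Full Proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Let $\cA=\cV(g)$, $\cB=\cV(h)$ and $\cC=\cV(gh)$, and take $G,H$ from Lemma~\ref{lem:translate}. Apply Lemmas~\ref{lem:weights} and~\ref{lem:ties} with $N=4k\cdot4^k$, and put $\omega'=\omega-\lambda$. Let $m_\cA$ and $m_\cB$ be the maxima of $\omega'$ on $\cA$ and on $\cB$. One of the disjoint sets $A_1,\dots,A_N$ satisfies $\lambda(A_\ell)\le2\eta$, and likewise for $B_1,\dots,B_N$. Hence
\[
 m_\cA\ge\ln|\cA|-3\eta\qquad\text{and}\qquad m_\cB\ge\ln|\cB|-3\eta.
\]

Let $\bar G$ agree with $G$ on the sets of $\omega'$-weight $m_\cA$ and be zero elsewhere. Define $\bar H$ from $H$ and $m_\cB$ in the same way. Both functions are nonzero, and $\supp\bar H$ is $(2/N)$-spread, where $2/N<1/(k4^k)$. By Lemma~\ref{lem:nonvanishing} there is a set $U$ with $(\bar G*\bar H)(U)\ne0$. In particular, $\omega'(U)=m_\cA+m_\cB$.

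Now suppose that $S\subseteq U$ satisfies $G(S)H(U\setminus S)\ne0$. Then $\omega'(S)\le m_\cA$ and $\omega'(U\setminus S)\le m_\cB$. The two weights add up to $m_\cA+m_\cB$, so both inequalities are tight. It follows that $(G*H)(U)=(\bar G*\bar H)(U)\ne0$, that is, $U\in\cC$. By Lemma~\ref{lem:weights}(iii),
\[
 \ln|\cC|+\eta\;\ge\;\omega(U)\;\ge\;\omega'(U)\;\ge\;\ln|\cA|+\ln|\cB|-6\eta.
\]
Thus $|\cA|\cdot|\cB|\le e^{7\eta}|\cC|$, and $e^{7\eta}=(24k^24^k)^{14k}=2^{O(k^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $D=0$ is trivial. Otherwise $g$, $h$ and $gh$ have width at most $D$, and the degrees of $g$ and $h$ add up to $D$. By~\eqref{eq:V-lower}, Theorem~\ref{thm:width} and~\eqref{eq:V-upper},
\[
 \terms g\cdot\terms h\le2^D|\cV(g)|\cdot|\cV(h)|\le2^{O(D^2)}|\cV(gh)|\le2^{O(D^2)}\terms{gh}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
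Write the factor in Theorem~\ref{thm:main} as $2^{CD^2}$. We show by induction on $r$ that $\prod_i\terms{g_i}\le2^{4CD^2}\terms f$. This is clear for $r\le1$. Otherwise let $j\ge1$ be minimal such that $g_1\cdots g_j$ has degree at least $D/2$. Then $u=g_1\cdots g_{j-1}$ and $v=g_{j+1}\cdots g_r$ both have degree at most $D/2$. Two applications of Theorem~\ref{thm:main} give $\terms u\,\terms{g_j}\,\terms v\le2^{2CD^2}\terms f$. Applying the induction hypothesis to $u$ and $v$ costs a factor of at most $2^{CD^2}$ each.
\end{proof}

\subsection{Symmetric Newton Polytopes}
The \emph{Newton polytope} of a polynomial is the convex hull of its exponent vectors. By Ostrowski's theorem, the Newton polytope of $gh$ is the Minkowski sum of those of $g$ and $h$. The \emph{outlier count} of a vector is the number of its coordinates that differ from its most frequent value. We use the following refinement of a result of Bisht and Saxena~\cite{BS22}.

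\begin{lemma}[{\cite[Lemmas 4.2 and 4.3]{BHS26}}]\label{lem:outliers}
Consider a symmetric polytope with vertex set $V\subseteq\{0,\dots,d\}^n$, and let $q$ be the largest outlier count of a vertex. Then $|V|\ge\binom nq$ and $|V|\ge2^q$, and every integer point of the polytope has outlier count at most $dq$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Apply Lemma~\ref{lem:outliers} to the Newton polytope of $f$, which has at most $n^c$ vertices. If $q\le\sqrt n$, then $n^{q/2}\le\binom nq\le n^c$. If $q>\sqrt n$, then $2^{\sqrt n}\le n^c$, so $n$ is bounded. In both cases $K=dq$ is bounded by a constant. We may assume $n>4K$, since otherwise $\terms g\cdot\terms h\le(d+1)^{2n}=O(1)$.

Let $x^a$ be a monomial of $g$ and $x^b$ a monomial of $h$. All exponent vectors of $x^bg$ and $x^ah$ lie in the Newton polytope of $f$. Each of them can therefore be written as $t\cdot\mathbf 1+v$, where $t\in\{0,\dots,d\}$ and $v\in\{-d,\dots,d\}^n$ has at most $K$ nonzero entries. Replace the corresponding monomial by $x_0^t\,x^v$, with a new variable $x_0$. This turns $x^bg$ and $x^ah$ into Laurent polynomials $g'$ and $h'$ of width at most $K+1$.

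Since $n>4K$, the additive map $(t,v)\mapsto t\cdot\mathbf 1+v$ is injective on pairs in which $v$ has at most $2K$ nonzero entries. Hence $\terms{g'}=\terms g$, $\terms{h'}=\terms h$ and $\terms{g'h'}=s$. Now~\eqref{eq:V-lower}, Theorem~\ref{thm:width} and~\eqref{eq:V-upper} give
\[
 \terms g\cdot\terms h\le(2d)^{2K+2}\cdot2^{O((K+1)^2)}\cdot s=O(s).\qedhere
\]
\end{proof}

\section{Deterministic Factoring}\label{sec:factoring}
We now prove Theorem~\ref{thm:factoring}. The algorithm projects $f$ to two variables, factors the projection, and lifts its divisors back. The projection is that of Klivans and Spielman~\cite{KS01}, and the exponents are recovered from prime factorizations as in Ben-Or and Tiwari~\cite{BT88}. We use that a bivariate polynomial over $\Q$ can be factored deterministically in time polynomial in its degree and bit length~\cite{LLL82,Kal85}.

\begin{proof}[Proof of Theorem~\ref{thm:factoring}]
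Assume $D\ge1$. By Theorem~\ref{thm:main}, every divisor of $f$ has at most $M=2^{O(D^2)}s$ terms. Write $g^{\mathrm{top}}$ for the homogeneous part of highest degree of a polynomial $g$.

We first normalize. Pick a monomial of $f^{\mathrm{top}}$; it involves at most $D$ variables. Try the at most $(D+1)^D$ vectors in $\{0,\dots,D\}^n$ that are supported on these variables. One of them, say $u$, satisfies $f^{\mathrm{top}}(u)\ne0$. Call $g$ \emph{normalized} if $g^{\mathrm{top}}(u)=1$. Every divisor of $f$ has a normalized scalar multiple, and we may assume that $f$ is normalized. For normalized $g$, the polynomial $g(x+zu)$ is monic in $z$ of degree $\deg g$.

Next we build a list of candidates. Let $p_1,\dots,p_n$ be the first $n$ primes, and let $q$ be the least prime above $\max\{D,nM^2\}$. For each $a\in\{0,\dots,q-1\}$, put $w_i=a^i\bmod q$ and factor the two polynomials
\[
 F_0=f(y^{w_1}+zu_1,\dots,y^{w_n}+zu_n),\qquad
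 F_1=f(p_1y^{w_1}+zu_1,\dots,p_ny^{w_n}+zu_n)
\]
in $\Q[y,z]$. Both are monic of degree $D$ in $z$. So each has at most $D$ irreducible factors, and at most $2^D$ divisors that are monic in $z$.

For each pair of such divisors $E_0\mid F_0$ and $E_1\mid F_1$, we try to decode a polynomial. For every nonzero term $e\,y^j$ of $E_0(y,0)$, divide the coefficient of $y^j$ in $E_1(y,0)$ by $e$. If the quotient equals $\prod_ip_i^{\alpha_i}$ for an exponent vector $\alpha$ of degree at most $D$, produce the term $e\,x^\alpha$. Otherwise discard the pair. If the sum of the produced terms is normalized, add it to the list. The list has at most $q4^D$ entries.

We claim that the list contains every normalized divisor $g$ of $f$. For distinct exponent vectors $\alpha,\beta$ of $g$, the expression $\sum_i(\alpha_i-\beta_i)a^i$ is a nonzero polynomial in $a$ of degree at most $n$ over $\F_q$, because $q>D$. As $q>n\binom M2$, there is an $a$ for which the numbers $\langle w,\alpha\rangle$ are distinct over all exponent vectors $\alpha$ of $g$. For this $a$, let $E_0$ and $E_1$ be the images of $g$ under the two substitutions. Then
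\[
 E_0(y,0)=\sum_\alpha g_\alpha\,y^{\langle w,\alpha\rangle},\qquad
 E_1(y,0)=\sum_\alpha g_\alpha\prod_ip_i^{\alpha_i}\,y^{\langle w,\alpha\rangle},
\]
and this pair is decoded to $g$.

Finally, test all pairs $(g,h)$ from the list for $gh=f$, and choose such a pair in which $g$ has the least positive degree. A pair exists, because $f$ and $1$ are in the list. The polynomial $g$ is irreducible, because all normalized divisors of $f$ and their cofactors are in the list. Output $g$ and repeat with $h$ in place of $f$, using the same list, until $h=1$. There are at most $D$ rounds.

Finding $u$ takes $(D+1)^D$ evaluations. All remaining steps take time polynomial in $q$, $2^D$, $n$, $s$ and $b$. Since $q\le2^{O(D^2)}ns^2$, the claimed running time follows.
\end{proof}

\end{document}
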